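# A probabilistic Zielonka theorem: distributed generation of random traces on every network

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine which random traces can be produced by finite-state devices that communicate only by performing shared letters together.

On any network, a probability measure on finite and infinite traces is the law of such a protocol if and only if it has finite memory in the ordinary, global sense. The protocol uses no rejection, no clock and no auxiliary message. The theorem covers the uniform measure and all Bernoulli measures of every trace monoid, the Markov measures of 1-safe Petri nets, and these measures conditioned on regular properties.

We also identify what cannot be avoided. For Bernoulli measures, the initial states must be correlated unless the network is a tree, and the memory must in general grow with the network. The law obtained by interleaving letters at random cannot be generated at all.

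## 1. Introduction

An execution of a concurrent system is a partial order of events, and trace monoids are the basic algebraic model for such executions [8]. Abbes and Mairesse [5] constructed the uniform measure on infinite traces and, more generally, the Bernoulli measures, which play the role of coin tossing. Abbes [1] then asked how to sample them on a network of alphabets. The generator should be incremental, so that its output only grows. It should also be distributed, so that the random choices are made by devices attached to the local alphabets.

His Probabilistic Synchronization Algorithm (PSA) achieves this on paths. Each device tosses its own coin, and two neighbours perform a letter when both have chosen it. On a cycle, the PSA deadlocks. For rings, Abbes restored uniformity through a global loop with rejection, and he left general topologies open. Abbes and Jugé [4] later gave a generator for every trace monoid. It is a single recursive program with access to the whole alphabet, so the distributed half of the problem remained.

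The same difficulty arises for Petri nets. Local coin tosses define a law on partially ordered runs when the net has no confusion [17]. Beyond that class, the constructions known to us assume local finiteness [3] or treat acyclic nets [7].

In this paper we solve the problem on every network, in a restrictive model. Each device has finitely many states, and its state names the one letter it is waiting for. A letter is performed when all its devices wait for it. These devices then pool their states and draw new ones. Apart from the choice of the initial state, there is no other communication. We call such a system a *protocol*. This is essentially the model of distributed Markov chains [16], and the PSA is the case where the devices share no information.

Our main result, Theorem 5.3, states that **a measure on traces is the law of a protocol if and only if it is rational**. Rationality means that the measure is a mixture of finitely many measures, each of which becomes such a mixture again once a first letter is removed. For words, this is Heller's description of hidden Markov chains [12]. If $m$ measures suffice, the number of states per device is $O(m^2)$, with a constant depending only on the network.

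Bernoulli measures are the case $m=1$. They can therefore be generated on all topologies, with $O(N)$ bits per device on a network of $N$ devices with bounded local alphabets, and with $O(\log N)$ bits on rings. Another consequence is that every Markov measure of a finite 1-safe Petri net is realized by a finite net without confusion.

The theorem is a counterpart, for generators, of Zielonka's theorem that recognizable trace languages are accepted by asynchronous automata [19]. Zielonka also obtained nondeterministic automata without deadlocks [20]. Probabilistic and weighted versions [13, 15] concern automata that read a trace supplied from outside. A generator has a further task: its devices must choose the trace themselves, with the right joint probabilities, while unaware of concurrent choices.

Our method is to arrange the events of a trace in a forest where each event receives its instructions from an immediate predecessor. Factorizations into pyramids go back to Viennot [18], and are used for sequential generation in [1, 4]. Expanding a recursive decomposition with probabilities proportional to its weights is the principle of Boltzmann samplers [9]. What we add is a finite interface between the factors which lets them run concurrently.

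*Outline.* Section 2 describes a protocol informally on a small ring. Sections 3 and 4 collect preliminaries. Section 5 constructs the protocol and proves the main theorem. Section 6 gives applications, and Section 7 contains the negative results. Section 8 discusses computational issues and open questions.

## 2. Illustrating the protocol

This section is informal, and the proofs do not depend on it.

### 2.1 The ring with four letters

Consider the network
$$\Sigma_1=\{a_0,a_1\},\quad \Sigma_2=\{a_1,a_2\},\quad \Sigma_3=\{a_2,a_3\},\quad \Sigma_4=\{a_3,a_0\}.$$
Under the uniform measure, a trace $x$ is a prefix with probability $p^{|x|}$, where $p=1-1/\sqrt2$.

Each device *requests* the next letter in which it will take part, and so points in one of the two directions around the ring. A letter is *enabled* when both its devices request it. Let $d$ be the difference between the numbers of devices pointing each way. A given table of four requests then has probability $p^2\cos(\pi d/8)$. The two tables with $|d|=4$ are the deadlocks of the PSA, and they have probability zero.

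A central controller could fire an enabled letter and redraw its two requests with these weights, given the other two. The devices cannot imitate it. They do not see the other two requests, which may be changing at the same moment.

### 2.2 Delegating

Let one device hold a token, on which is written a table with exactly one enabled letter $a$. When $a$ fires, the holder redraws the two requests of $a$ on the token. If the new table has one enabled letter, the token goes to a device of $a$ that requests this letter.

Otherwise the enabled letters are the two neighbours $b,b'$ of $a$. The holder then decides in advance what the devices of $b$ will request once $b$ has stopped repeating. It uses the same weights, restricted to the three pairs other than $(b,b)$. It gives the device shared with $b$ a note: "after each $b$, request $b$ again with probability $p$, and otherwise make these two requests". It writes these two requests on the token too, and passes the token to the device shared with $b'$.

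The token thus describes the network as it will be once the notes have been carried out. Its holder needs no news from the others. If it gets ahead of them, it waits at its next letter. On a general network, notes produce further notes, and we shall call all of them *tasks*.

## 3. Preliminaries on trace monoids

### 3.1 Networks and traces

A *network* is a family $(\Sigma_1,\dots,\Sigma_N)$ of finite alphabets, with union $\Sigma$. The indices are called *devices*, and we put $R(a)=\{i: a\in\Sigma_i\}$. The trace monoid $\mathcal M$ is generated by $\Sigma$, subject to $ab=ba$ whenever $R(a)\cap R(b)=\emptyset$. Every trace monoid arises in this way. The empty trace is denoted by $\mathbf e$.

The *incidence graph* joins each device to its letters. The network is *connected* if this graph is.

We use the standard picture of a trace as a labelled partial order of *events* [8, 18]. Events sharing a device are comparable, and these comparisons generate the order. The prefixes of a trace are its finite lower sets, and $x\le\xi$ means that $x$ is a prefix of $\xi$.

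The set $\overline{\mathcal M}$ consists of the finite and infinite traces in which each event has finitely many predecessors. It carries the $\sigma$-algebra generated by the cylinders
$$\Uparrow x=\{\xi\in\overline{\mathcal M}: x\le \xi\},\qquad x\in\mathcal M.$$
The intersection of two cylinders is a cylinder or is empty. Hence a finite measure is determined by its values on cylinders.

### 3.2 Profiles

A *profile* is an element of $\prod_i(\Sigma_i\cup\{\bot\})$. The number of profiles is
$$\Pi=\prod_{i=1}^N(|\Sigma_i|+1).$$
The *support* of a profile $\varphi$ is $\operatorname{supp}\varphi=\{i:\varphi_i\ne\bot\}$. We also write $\bot$ for the profile with empty support.

The profile $\phi(x)$ of a trace $x$ records the first letter of $x$ on each device, or $\bot$ if there is none. Define an associative product by
$$(\varphi\triangleright\psi)_i=\begin{cases}\varphi_i&\text{if }\varphi_i\neq\bot,\\ \psi_i&\text{otherwise.}\end{cases}$$
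Then $\phi(xy)=\phi(x)\triangleright\phi(y)$.

A letter $a$ labels a minimal event of $x$ if and only if $\phi(x)_i=a$ for all $i\in R(a)$. We then call $a$ a *minimal letter* of $x$.

### 3.3 Pyramids

A *pyramid* is a finite trace with exactly one minimal event, whose letter is its *base*. (The pyramids of [1] are the other way up.) The profile of a trace determines whether it is a pyramid, and its base if it is one. A profile of a pyramid is called *pyramidal*.

Fix a total order on $\Sigma$. A sequence $(\varphi_1,\dots,\varphi_r)$ of pyramidal profiles, with $r\ge0$ and bases $b_1,\dots,b_r$, is *admissible* if
$$b_1<\dots<b_r\qquad\text{and}\qquad R(b_j)\cap\operatorname{supp}\varphi_l=\emptyset\quad\text{for all }l<j.$$
The sets $R(b_j)$ are then disjoint, so $r\le N$.

**Lemma 3.1.** *Every $x\in\mathcal M$ has a unique factorization $x=y_1\cdots y_r$ into pyramids whose profiles form an admissible sequence. The bases $b_j$ are the minimal letters of $x$. If $ax$ is a pyramid for some letter $a$, then every $R(b_j)$ meets $R(a)$.*

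*Proof.* Suppose $x\neq\mathbf e$, and let $b_1<\dots<b_r$ be its minimal letters. Let $y_r$ consist of the minimal event labelled $b_r$ and all events above it. This is an upper set, so $x=x'y_r$, and the minimal letters of $x'$ are $b_1,\dots,b_{r-1}$. No event of $x'$ shares a device with $b_r$, since it would then belong to $y_r$. Existence follows by induction on $r$.

Conversely, take any factorization as in the statement. Admissibility makes the base of each factor minimal in $x$, and every event lies above one of these bases. So the bases are the minimal letters of $x$. The events above the last base are exactly those of the last factor, which is therefore $y_r$. Uniqueness follows by induction.

Finally, if $R(b_j)$ were disjoint from $R(a)$, then $b_j$ would be a second minimal letter of $ax$. ∎

### 3.4 The canonical word

We choose a word $\mathrm w(x)$ representing each finite trace $x$, by induction on the length. For a pyramid $ax$, put $\mathrm w(ax)=a\,\mathrm w(x)$. For any other trace, with the factorization of Lemma 3.1, put
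$$\mathrm w(x)=\mathrm w(y_1)\cdots\mathrm w(y_r).$$
The last formula holds trivially for pyramids too.

## 4. Preliminaries on measures and protocols

### 4.1 Bernoulli measures

A probability measure $\mu$ on $\overline{\mathcal M}$ is *multiplicative* if $f(x)=\mu(\Uparrow x)$ is positive and satisfies $f(xy)=f(x)f(y)$. It is a *Bernoulli measure* if it is also carried by infinite traces. The *uniform measure* is the Bernoulli measure for which $f$ is constant on letters [5].

Section 7 will use the following fact.

**(F)** *Under a Bernoulli measure on a connected network, almost surely every letter occurs infinitely often.*

Indeed, by [1, Section 4.2], the sum of $f(x)$ over the traces avoiding a given letter $a$ is finite. By the Borel–Cantelli lemma, the random trace has finitely many prefixes avoiding $a$. Being infinite, it contains $a$. The same applies to what remains after any given prefix, whose conditional law is again $\mu$.

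### 4.2 Rational measures

**Definition 4.1.** A probability measure $\mu$ on $\overline{\mathcal M}$ is *rational of order $m$* if there are probability measures $\mu_1,\dots,\mu_m$, a probability vector $\alpha$ and nonnegative $m\times m$ matrices $M(a)$ such that $\mu=\sum_s\alpha_s\mu_s$ and
$$\mu_s(\Uparrow ax)=\sum_{t}M(a)_{st}\,\mu_t(\Uparrow x)\qquad\text{for all } s,\ a\in\Sigma,\ x\in\mathcal M.\tag{1}$$

The matrices are not required to commute. For a word $w=a_1\cdots a_n$, we write $M(w)=M(a_1)\cdots M(a_n)$. Since cylinders determine measures, (1) extends to every measurable set $E$:
$$\mu_s(a\cdot E)=\sum_t M(a)_{st}\,\mu_t(E).\tag{2}$$

### 4.3 Protocols

**Definition 4.2.** A *protocol* consists of:

- for each device $i$, a finite set $Q_i$ of states, each of which *requests* an element of $\Sigma_i\cup\{\bot\}$;
- a probability distribution $\pi$ on $Q=\prod_iQ_i$, for the initial state;
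- for each letter $a$, a Markov kernel giving new states to the devices of $R(a)$, as a function of their current states only.

A letter $a$ is *enabled* when all devices of $R(a)$ request it. It may then *fire*, which means that its kernel is applied.

To define the output, draw the initial state and independent uniform variables $U_{a,k}$. Let the $k$-th firing of $a$ use $U_{a,k}$ as its source of randomness. A word is *executable* if its letters can be fired in order.

Let $K_a$ be the $Q\times Q$ matrix of the firing of $a$, with zero rows at the states where $a$ is not enabled.

**Lemma 4.3.** *The executable words are exactly the representatives of the prefixes of one random trace $\xi\in\overline{\mathcal M}$. Every schedule that leaves no letter enabled forever without firing it produces $\xi$. The law $\mu$ of $\xi$ is rational, and*
$$\mu(\Uparrow a_1\cdots a_n)=\pi K_{a_1}\cdots K_{a_n}\mathbf 1.\tag{3}$$

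*Proof.* Firings of commuting letters involve disjoint sets of devices. Thus executability, and the state reached, depend only on the trace.

An enabled letter $a$ stays enabled until it fires, and meanwhile no other letter sharing a device with it can fire. So if $x$ is executable from a state where $a$ is enabled, then either $a\le x$, or $ax=xa$ is executable.

It follows by induction on $|y|$ that any two executable traces $x,y$ have a common executable extension. Indeed, write $y=ay'$. By the above, $x\le ax'$ for some executable $ax'$, and the induction applies to $x',y'$ after the firing of $a$. The executable traces are therefore the prefixes of their least upper bound $\xi$.

Suppose that a schedule has performed all events of $x$, and that $xa\le\xi$. Then either it has also performed that occurrence of $a$, or $a$ is enabled. This proves the assertion on schedules.

Formula (3) is the probability that $a_1\cdots a_n$ is executable. It shows that the laws obtained from the individual states of $Q$ satisfy (1), with $M(a)=K_a$. ∎

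We say that the protocol *generates* $\mu$.

## 5. The Delegation Protocol

We first generate finite traces. Let $M(a)$ be nonnegative $m\times m$ matrices, let $\alpha$ be a nonnegative row vector, and let $\beta$ be a nonnegative column vector. In Sections 5.1 and 5.2 we assume that
$$\sum_{x\in\mathcal M}M(\mathrm w(x))\ \text{ has finite entries},\qquad Z=\sum_{x\in\mathcal M}\alpha M(\mathrm w(x))\beta>0.\tag{4}$$

### 5.1 Description of the protocol

#### 5.1.1 Plans

For a pyramidal profile $\varphi$, define the matrix
$$W(\varphi)=\sum_{y:\ \phi(y)=\varphi}M(\mathrm w(y)).$$

A *plan* $P=(\varphi_1,\dots,\varphi_r;\,s_0,\dots,s_r)$ is an admissible sequence together with indices in $\{1,\dots,m\}$. There are finitely many plans. We put
$$W(P)=\prod_{j=1}^rW(\varphi_j)_{s_{j-1}s_j},\qquad \phi(P)=\varphi_1\triangleright\dots\triangleright\varphi_r.$$
For $r=0$, these are $1$ and $\bot$.

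Admissibility depends only on profiles. So once the profiles are fixed, the pyramids in Lemma 3.1 can be chosen independently of each other. This gives
$$Z=\sum_P\alpha_{s_0}\,W(P)\,\beta_{s_r}.\tag{5}$$

Now let $\varphi$ be pyramidal with base $a$. The traces of profile $\varphi$ are the traces $ax$ such that $\phi(a)\triangleright\phi(x)=\varphi$. Factorizing $x$ gives
$$W(\varphi)_{st}=\sum_{\substack{P:\ \phi(a)\triangleright\phi(P)=\varphi\\ s_r=t}}M(a)_{ss_0}\,W(P).\tag{6}$$

#### 5.1.2 States

A *task* is a quadruple $(\varphi,s,t,\psi)$, where $\varphi$ is a pyramidal profile, $s,t\in\{1,\dots,m\}$, and $\psi$ is a profile. Its *base* is that of $\varphi$, and its *weight* is $W(\varphi)_{st}$. It is an instruction to produce a pyramid of profile $\varphi$, taking the hidden index from $s$ to $t$, and to leave the devices involved requesting $\psi$.

The states of device $i$ are of two kinds:

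- a *plain* state $c\in\Sigma_i\cup\{\bot\}$, which requests $c$;
- a task with base in $\Sigma_i$, which requests its base.

There are at most $2m^2\Pi^2$ states. The states and their requests depend only on the network and on $m$.

#### 5.1.3 Transitions

**Algorithm 1: Dispatch$(P,\psi,D)$.** The inputs are a plan $P$ with bases $b_1,\dots,b_r$, a profile $\psi$, and a set $D$ of devices meeting every $R(b_j)$.

1. Put $\psi_r=\psi$, and $\psi_{j-1}=\varphi_j\triangleright\psi_j$ for $j=r,\dots,1$.
2. Give each $i\in D$ the plain state $(\psi_0)_i$.
3. For each $j$, replace the state of the least device of $D\cap R(b_j)$ by the task $(\varphi_j,s_{j-1},s_j,\psi_j)$.

The devices chosen in step 3 are distinct, since the sets $R(b_j)$ are disjoint. Step 3 changes no request, because admissibility gives $(\psi_0)_i=b_j$ for $i\in R(b_j)$.

**Algorithm 2: the Delegation Protocol.**

- *Initial state.* Draw a plan $P$ with probability $\alpha_{s_0}W(P)\beta_{s_r}/Z$. Run Dispatch$(P,\bot,\{1,\dots,N\})$.
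- *Firing of $a$.* Suppose that exactly one device of $R(a)$ holds a task $(\varphi,s,t,\psi)$, and that this task has positive weight. Draw one of the plans $P$ appearing in (6), with probability
$$\frac{M(a)_{ss_0}\,W(P)}{W(\varphi)_{st}}.$$
Run Dispatch$(P,\psi,R(a))$. In any other situation, give all devices of $R(a)$ the state $\bot$.

These are probability distributions by (5) and (6). The last assertion of Lemma 3.1 shows that $R(a)$ is a valid input of Dispatch. A firing reads and writes only the states of $R(a)$, as Definition 4.2 requires.

### 5.2 Analysis of the protocol

By Lemma 4.3, we are free to choose the schedule. We use a depth-first one, which keeps a list of tasks. The list exists only in the analysis.

Initially, the list consists of the tasks created by the first Dispatch, in order. At each step, we fire the base of the first task, and replace that task by those just created, in order.

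**Lemma 5.1.** *This schedule is almost surely well defined. At each step, the list $\tau_1,\dots,\tau_k$, with $\tau_j=(\varphi_j,s_j,t_j,\psi_j)$, has the following properties.*

1. *$\psi_j=\varphi_{j+1}\triangleright\dots\triangleright\varphi_k$ for every $j$.*
2. *The vector of requests of all devices is $\varphi_1\triangleright\dots\triangleright\varphi_k$.*
3. *The tasks held by the devices are those of the list, and they have positive weights. The holder of $\tau_j$ lies outside $\operatorname{supp}\varphi_l$ for all $l<j$.*

*Proof.* The properties hold initially, by the definition of Dispatch and by admissibility.

Assume them with $k\ge1$, and let $a$ be the base of $\tau_1$. By property 2, the letter $a$ is enabled. Since $R(a)\subseteq\operatorname{supp}\varphi_1$, property 3 shows that $\tau_1$ is the only task held in $R(a)$. The firing therefore draws a plan $P$ of positive weight, with profiles $\varphi'_1,\dots,\varphi'_r$ satisfying
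$$\phi(a)\triangleright\varphi'_1\triangleright\dots\triangleright\varphi'_r=\varphi_1.\tag{7}$$

Property 1 for the new list follows from step 1 of Dispatch.

For property 2, put $\chi=\varphi'_1\triangleright\dots\triangleright\varphi'_r\triangleright\psi_1$. The devices of $R(a)$ now request $\chi$. The other devices keep their previous requests $\varphi_1\triangleright\psi_1$. By (7), this profile equals $\phi(a)\triangleright\chi$, which agrees with $\chi$ outside $R(a)$.

Property 3 holds for the new tasks by admissibility. The older tasks are untouched. Their holders lie outside $\operatorname{supp}\varphi_1$, which contains every $\operatorname{supp}\varphi'_j$ by (7). ∎

In particular, if the list becomes empty, all devices are in state $\bot$.

**Proposition 5.2.** *The output of the Delegation Protocol is almost surely finite. It equals $x$ with probability $\alpha M(\mathrm w(x))\beta/Z$.*

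*Proof.* Suppose that the first task is $(\varphi,s,t,\psi)$, and let $y$ be a pyramid of profile $\varphi$. Consider the event that the next $|y|$ firings spell $\mathrm w(y)$, and that their net effect on the list is to delete this task. We claim that its conditional probability, given the past, is at least
$$M(\mathrm w(y))_{st}\big/W(\varphi)_{st}.$$

We argue by induction on $|y|$. Write $y=ay_1\cdots y_r$ according to Lemma 3.1, and put $\varphi_j=\phi(y_j)$. The event occurs if the firing of $a$ draws a plan $P$ with these profiles, and the new tasks then produce $y_1,\dots,y_r$ in turn. Its probability is therefore at least
$$\sum_{\substack{s_0,\dots,s_r\\ s_r=t}}\frac{M(a)_{ss_0}W(P)}{W(\varphi)_{st}}\prod_{j=1}^r\frac{M(\mathrm w(y_j))_{s_{j-1}s_j}}{W(\varphi_j)_{s_{j-1}s_j}}=\frac{M(\mathrm w(y))_{st}}{W(\varphi)_{st}}.$$
The sum is over plans of positive weight. Omitting the others loses nothing, because $M(\mathrm w(y_j))\le W(\varphi_j)$ entrywise. This proves the claim.

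Apply the same computation to the initial plan and to the factorization of a trace $x$. With probability at least $\alpha M(\mathrm w(x))\beta/Z$, the schedule fires $\mathrm w(x)$ and ends with an empty list. Nothing is then enabled, so the output is $x$. These lower bounds sum to $1$, and hence they are equalities. ∎

### 5.3 Infinite traces and the main theorem

**Theorem 5.3.** *On any network, a probability measure $\mu$ on $\overline{\mathcal M}$ is generated by a protocol if and only if it is rational. If $\mu$ is rational of order $m$, then it is generated by a protocol with at most $2m^2\Pi^2$ states per device.*

*Proof.* Necessity is part of Lemma 4.3. Conversely, let $\mu_s$, $\alpha$ and $M$ be as in Definition 4.1, and fix $\lambda\in(0,1)$.

Draw a trace from $\mu_s$, and mark each of its events independently with probability $\lambda$. Keep the largest lower set consisting of marked events, and let $\mu_s^\lambda$ be its law. Then
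$$\mu_s^\lambda(\Uparrow x)=\lambda^{|x|}\mu_s(\Uparrow x).$$
So the measures $\mu_s^\lambda$ satisfy (1) with the matrices $\lambda M(a)$.

The events on one device form a chain, and only those preceding the first unmarked one can be kept. Thus $\mu_s^\lambda$ is carried by finite traces. A trace has at most $N$ minimal events, so
$$\beta_s:=\mu_s^\lambda(\{\mathbf e\})\ge(1-\lambda)^N>0.$$

Iterating (2) along $\mathrm w(x)$ gives
$$\mu_s^\lambda(\{x\})=\big(\lambda^{|x|}M(\mathrm w(x))\beta\big)_s.$$
The left side sums to $1$ over $x$, and $\beta$ is positive. Hence (4) holds for the matrices $\lambda M(a)$, with $Z=1$. By Proposition 5.2, the corresponding Delegation Protocol generates $\sum_s\alpha_s\mu_s^\lambda$. Its initial law and matrices therefore satisfy, for every word,
$$\pi^\lambda K^\lambda_{a_1}\cdots K^\lambda_{a_n}\mathbf 1=\lambda^n\,\mu(\Uparrow a_1\cdots a_n).\tag{8}$$

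The states and requests do not depend on $\lambda$. The initial law and the local kernels thus range over a fixed compact set. Along some sequence $\lambda\to1$, they converge to the initial law and local kernels of a protocol on the same states. Pass to the limit in (8). By (3), the output of this protocol agrees with $\mu$ on all cylinders, so its law is $\mu$. ∎

## 6. Examples

### 6.1 Uniform generation

Two meanings of uniform generation are considered in [1]: infinite traces, and traces of a prescribed length. Theorem 5.3 handles both.

**Corollary 6.1.** *On every network, every multiplicative measure is generated by a protocol with at most $2\Pi^2$ states per device. This includes the uniform measure and all Bernoulli measures. The uniform distribution on traces of length $n$ is generated with at most $2(n+1)^2\Pi^2$ states per device.*

*Proof.* A multiplicative measure is rational of order $1$, with $M(a)=f(a)$.

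For the second assertion, let $\mu_k$ be uniform on the $z_k$ traces of length $k$. Then $\mu_0(\Uparrow ax)=0$, and for $1\le k\le n$,
$$\mu_k(\Uparrow ax)=\frac{z_{k-1}}{z_k}\,\mu_{k-1}(\Uparrow x).$$
So $\mu_n$ is rational of order $n+1$. ∎

Each firing contributes one letter to the output. If all enabled letters fire at each round, the protocol produces one layer of the heap per round.

### 6.2 The ring model

In the ring with $N\ge3$ devices, each device has two letters and shares one with each neighbour.

**Proposition 6.2.** *On this ring, every multiplicative measure is generated with at most $2(N+1)^4+3$ states per device.*

*Proof.* A task $(\varphi,s,t,\psi)$ only uses the entries of $\psi$ on $\operatorname{supp}\varphi$, so we erase the others. We count the tasks that can then occur in Lemma 5.1, with $m=1$.

In the profile of a trace, each device points left, points right, or has value $\bot$. If a device points right, then either its right neighbour also points right, or their common letter is minimal. The same holds to the left. Consider an arc of devices with no minimal letter between two consecutive ones. On it, the profile consists of devices pointing left, then devices with value $\bot$, then devices pointing right. There are at most $(N+1)^2$ such patterns.

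Cutting the ring at the base shows that there are at most $(N+1)^2$ pyramidal profiles with a given base. It also shows that their supports are arcs or the whole ring.

By Lemma 5.1, $\psi$ is the profile of a product of pyramids with the profiles of the later tasks. Each minimal letter of this product is the base of a later task, whose holder lies outside $\operatorname{supp}\varphi$. If that support is the whole ring, there is no later task and $\psi=\bot$. Otherwise, $\psi$ has one of the above patterns on the support.

A device has two possible bases and three plain states, which gives the bound. The tasks counted do not depend on $\lambda$, so the bound survives the limit in Theorem 5.3. ∎

### 6.3 Petri nets

A *concurrent system* is a finite set $S$ with a partial right action of $\mathcal M$. Following [2], a *Markov measure* is a family $(\nu_s)_{s\in S}$ of probability measures satisfying
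$$\nu_s(\Uparrow ax)=\nu_s(\Uparrow a)\,\nu_{s\cdot a}(\Uparrow x),$$
where both sides vanish if $s\cdot a$ is undefined. This is a special case of (1), so each $\nu_s$ is rational of order $|S|$.

A finite 1-safe Petri net gives such a system. The letters are its transitions, the devices are its places, and $S$ is its set of reachable markings. The alphabet of a place consists of the transitions adjacent to it.

A protocol is itself a finite 1-safe net. Its places are the pairs $(i,q)$ with $q\in Q_i$, and its transitions are the possible outcomes of firings. Once a transition is enabled, its input tokens can only be consumed by an outcome of the same firing. Thus this net has no confusion, and Theorem 5.3 gives the following.

**Corollary 6.3.** *Every Markov measure of a finite 1-safe Petri net is the law of the labelled runs of a finite confusion-free net, with a random initial marking and independent local choices. The labelling introduces no silent transition and preserves the trace order.*

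### 6.4 Conditioning on a specification

For $L\subseteq\overline{\mathcal M}$ and $x\in\mathcal M$, the *residual* $x^{-1}L$ is $\{\xi:x\xi\in L\}$. A set whose linearizations form a regular language of finite and infinite words has finitely many residuals. This covers liveness properties as well as safety properties.

**Corollary 6.4.** *Let $\mu$ be rational of order $m$. Let $L$ be a measurable set with $k$ residuals and $\mu(L)>0$. Then $\mu(\,\cdot\mid L)$ is generated by a protocol with at most $2(mk)^2\Pi^2$ states per device.*

*Proof.* For each residual $L'$, equation (2) gives
$$\mu_s(\Uparrow ax\cap L')=\sum_tM(a)_{st}\,\mu_t(\Uparrow x\cap a^{-1}L').$$
Discard those of the $mk$ measures $\mu_s(\,\cdot\cap L')$ that vanish, and normalize the others. They satisfy (1), and $\mu(\,\cdot\mid L)$ is a mixture of them. ∎

### 6.5 Asynchronous automata without deadlocks

Forgetting the probabilities gives a new bound in Zielonka's theorem on safe executions [20].

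**Corollary 6.5.** *Let $L\subseteq\mathcal M$ be nonempty, and suppose that its linearizations are accepted by a nondeterministic automaton with $m$ states. Then $L$ is accepted by a nondeterministic asynchronous automaton with at most $2m^2\Pi^2$ states per device and a set of global initial states. Its final state can be reached from every reachable state.*

*Proof.* Let $M(a)$ be the transition matrix of $a$, multiplied by a positive constant smaller than $1/(m|\Sigma|)$. Let $\alpha,\beta$ be the indicator vectors of the initial and final states. Then (4) holds, and $\alpha M(\mathrm w(x))\beta>0$ exactly when $x\in L$.

Keep the initial states and transitions of the Delegation Protocol that have positive probability. Declare $(\bot,\dots,\bot)$ final. Every finite run has positive probability, and by Proposition 5.2 the protocol almost surely ends in the final state. The traces of the runs ending there are exactly those of $L$. ∎

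The constructions known to us for general networks are polynomial in $m$ with a degree depending on the network [6, 10]. A quadratic bound was known for acyclic networks [14]. The automata of [10, 14] are deterministic, which ours are not.

## 7. What protocols cannot do

### 7.1 Independent initial states

The PSA is the protocol with $Q_i=\Sigma_i\cup\{\bot\}$ in which device $i$ draws all its requests independently from a law $p_i$. By (3), it generates the multiplicative measure with $f(a)=\prod_{i\in R(a)}p_i(a)$, as shown in [1].

The Delegation Protocol starts from a correlated state. The next result shows that this is necessary whenever the PSA fails. The extension of the PSA to trees was announced in [1].

**Theorem 7.1.** *Let $\mu$ be a Bernoulli measure on a connected network. If the incidence graph is a tree, then the PSA generates $\mu$. Otherwise, no protocol with independent initial states generates $\mu$.*

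*Proof.* Suppose that the incidence graph has a cycle $a_1,i_1,\dots,a_k,i_k$, with $a_j,a_{j+1}\in\Sigma_{i_j}$ and indices modulo $k$. Since $\mu(\Uparrow a_j)>0$, device $i_j$ initially requests $a_j$ with positive probability. If the initial states are independent, this happens for all $j$ at once with positive probability. Then $a_{j+1}$ cannot fire before $a_j$, for any $j$. None of these letters ever fires, contrary to (F).

For trees, we prove by induction on $N$ that the PSA generates every multiplicative measure. If $N=1$, take $p_1(a)=f(a)$. These numbers sum to at most $1$, since the cylinders $\Uparrow a$ are disjoint.

If $N>1$, some device $i$ shares exactly one letter $a$ with the others. Put $B=\Sigma_i\setminus\{a\}$ and $\rho=1-\sum_{b\in B}f(b)$. Disjointness of cylinders gives $\rho\ge f(a)>0$.

Erase the letters of $B$ from the random trace. The result is a trace $\xi'$ on the network without device $i$. Let $x=x_0ax_1\cdots ax_k$ be a trace of that network with $k$ occurrences of $a$. The event $\{x\le\xi'\}$ is the disjoint union of the cylinders of
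$$x_0\,v_1a\,x_1\cdots v_ka\,x_k,\qquad v_1,\dots,v_k\in B^*.$$
Its probability is therefore $f(x)\rho^{-k}$.

So $\xi'$ has a multiplicative law, in which $f(a)$ is replaced by $f(a)/\rho$. Apply the induction hypothesis to it. Then put $p_i(a)=\rho$, and $p_i(b)=f(b)$ for $b\in B$. ∎

The initial draw is made once, from a finite set. One may also start from any fixed state $q$ with $\pi(q)>0$. The output law is then absolutely continuous with respect to $\mu$, and retains all its almost sure properties.

### 7.2 Bounded memory

On a path, the PSA needs a number of states independent of $N$. We show that this cannot be achieved on all networks of bounded degree. The proof is a cut-and-paste argument, of the kind used for local certification [11].

The *ladder* of length $n$ has letters $x_j,u_j,y_j$ for $1\le j\le n$. Its *upper* devices are the pairs $\{x_j,x_{j+1}\}$ and $\{x_j,u_j\}$. Its *lower* devices are the pairs $\{y_j,y_{j+1}\}$ and $\{y_j,u_j\}$. There are $4n-2$ devices.

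**Theorem 7.2.** *A protocol that generates a Bernoulli measure on the ladder has a device with at least $n^{1/4}$ states.*

*Proof.* Suppose that every device has at most $k$ states. For $J=(j_1,\dots,j_T)\in\{1,\dots,n\}^T$, consider the word
$$u_{j_1}X_1Y_1\,u_{j_2}X_2Y_2\cdots u_{j_T}.$$
Here $X_t$ lists the consecutive letters from $x_{j_t}$ to $x_{j_{t+1}}$, endpoints included, and $Y_t$ does the same with the letters $y_j$. This word is a prefix with positive probability. Fix a run of positive probability that performs it.

The *transcript* of this run consists of its initial state and of one list for each $j$. That list gives the states of the two devices of $u_j$ before and after each firing of $u_j$. There are at most $k^{4n}(T+1)^nk^{4T}$ transcripts. If $k^4<n$, then for large $T$ two sequences $J\ne J'$ have the same transcript. Let $t$ be the first index where they differ.

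Let the upper devices follow the run of $J$, and the lower devices the run of $J'$, stopping just before the $t$-th letter of type $u$. The initial states agree, and so do all transitions on shared letters. This hybrid is therefore a run of positive probability.

Call a device *engaged* if it still has an event to perform in the run that it was following. An engaged device requests the letter of its next such event. On the upper side, the remaining word is
$$u_{j_t}X_t\,u_{j_{t+1}}\cdots u_{j_T}.$$
Any two consecutive letters of this word share an upper device. Hence every letter occurring in it, except $u_{j_t}$, has an engaged upper device that requests a different letter. The same holds on the lower side, with the exception of $u_{j'_t}$.

Since the transcripts agree, the same letters of type $u$ occur in the two remaining words. As $j_t\ne j'_t$, every letter of either word is blocked by an engaged device. But engaged devices request only such letters. So no engaged device ever moves again, contrary to (F). ∎

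### 7.3 Random interleavings

The simplest way to randomize a concurrent system is to pick successive letters independently. Unlike the uniform measure on traces, the resulting law cannot be distributed with finite memory.

**Theorem 7.3.** *Consider a connected network in which some two distinct letters commute. Draw an infinite word with independent, identically distributed letters, each of positive probability. The law $\mu$ of its trace is not generated by any protocol.*

*Proof.* By connectedness, there are commuting letters $a\ne c$ and a third letter commuting with neither. Realize the word with independent Poisson clocks, one for each letter. Let $S_i$ be the $i$-th ring of $a$, and $T_j$ the $j$-th ring of $c$.

The trace begins with $a^ic^j$ exactly when no other letter sharing a device with $a$ rings before $S_i$, and no other letter sharing a device with $c$ rings before $T_j$. Let $\gamma>0$ be the total rate of the letters of both kinds. Then, for $i,j\ge1$,
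$$\mu(\Uparrow a^ic^j)=\int_0^\infty\!\!\int_0^\infty g_i(s)\,e^{-\gamma\max(s,t)}\,h_j(t)\,ds\,dt.$$
Here $g_i(s)$ and $h_j(t)$ are positive multiples of $s^{i-1}e^{-us}$ and $t^{j-1}e^{-vt}$, for some constants $u,v>0$.

If $\mu$ were rational of order $m$, the left side would equal $\alpha M(a)^iM(c)^j\mathbf 1$. As a matrix indexed by $(i,j)$, it would have rank at most $m$. There would then be a nonzero linear combination $g$ of $g_1,\dots,g_{m+1}$ such that the bounded continuous function
$$G(t)=\int_0^\infty g(s)\,e^{-\gamma\max(s,t)}\,ds$$
is orthogonal to every $h_j$. The Laplace transform of $G$ would vanish at $v$ with all its derivatives, so $G=0$. But $G'(t)=-\gamma e^{-\gamma t}\int_0^tg$, which forces $g=0$. Thus $\mu$ is not rational, and Lemma 4.3 concludes the proof. ∎

## 8. Computational issues and perspectives

The transition probabilities of Theorem 5.3 can be computed exactly. In every plan appearing in (6), all profiles except the last have a support strictly smaller than that of $\varphi$. By induction on the size of the support, the matrices $W(\varphi)$ are thus least nonnegative solutions of finite linear systems. Inclusion–exclusion over the minimal letters shows that $\beta$ is a polynomial in $\lambda$. All probabilities in (8) are therefore bounded rational functions of $\lambda$. They converge as $\lambda\to1$, and their limits lie in the field generated by the entries of $\alpha$ and of the matrices $M(a)$.

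These linear systems have exponential size in $N$ in general. We make no claim that the precomputation is efficient on large networks. Once it is done, the work per letter does not depend on the length of the trace already produced.

The optimal memory remains open. For the uniform measure on networks of bounded degree, our results place the worst case between $\Omega(\log N)$ and $O(N)$ bits per device. We do not know whether a bounded number of bits suffices on rings, or whether the factor $m^2$ in Theorem 5.3 can be reduced.

## References

1. S. Abbes. Synchronization of Bernoulli sequences on shared letters. *Information and Computation* 255, 2017. arXiv:1506.06537.
2. S. Abbes. Markovian dynamics of concurrent systems. *Discrete Event Dynamic Systems* 29, 2019.
3. S. Abbes and A. Benveniste. True-concurrency probabilistic models: Markov nets and a law of large numbers. *Theoretical Computer Science* 390, 2008.
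4. S. Abbes and V. Jugé. Uniform generation of large traces. arXiv:2410.01332. See also arXiv:1712.02120.
5. S. Abbes and J. Mairesse. Uniform and Bernoulli measures on the boundary of trace monoids. *Journal of Combinatorial Theory, Series A* 135, 2015.
6. N. Baudru and R. Morin. Unfolding synthesis of asynchronous automata. *CSR*, 2006.
7. R. Bruni, H. Melgratti and U. Montanari. Concurrency and probability: removing confusion, compositionally. *Logical Methods in Computer Science* 15, 2019.
8. V. Diekert and G. Rozenberg, editors. *The Book of Traces*. World Scientific, 1995.
9. P. Duchon, P. Flajolet, G. Louchard and G. Schaeffer. Boltzmann samplers for the random generation of combinatorial structures. *Combinatorics, Probability and Computing* 13, 2004.
10. B. Genest, H. Gimbert, A. Muscholl and I. Walukiewicz. Optimal Zielonka-type construction of deterministic asynchronous automata. *ICALP*, 2010.
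11. M. Göös and J. Suomela. Locally checkable proofs in distributed computing. *Theory of Computing* 12, 2016.
12. A. Heller. On stochastic processes derived from Markov chains. *Annals of Mathematical Statistics* 36, 1965.
13. S. Jesi, G. Pighizzini and N. Sabadini. Probabilistic asynchronous automata. *Mathematical Systems Theory* 29, 1996.
14. S. Krishna and A. Muscholl. A quadratic construction for Zielonka automata with acyclic communication structure. *Theoretical Computer Science* 503, 2013.
15. D. Kuske. Weighted asynchronous cellular automata. *Theoretical Computer Science* 374, 2007.
16. R. Saha, J. Esparza, S. K. Jha, M. Mukund and P. S. Thiagarajan. Distributed Markov chains. *VMCAI*, 2015.
17. D. Varacca, H. Völzer and G. Winskel. Probabilistic event structures and domains. *Theoretical Computer Science* 358, 2006.
18. X. Viennot. Heaps of pieces, I: basic definitions and combinatorial lemmas. *Lecture Notes in Mathematics* 1234, 1986.
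19. W. Zielonka. Notes on finite asynchronous automata. *RAIRO Informatique Théorique et Applications* 21, 1987.
20. W. Zielonka. Safe executions of recognizable trace languages by asynchronous automata. *Logic at Botik '89*, LNCS 363, 1989.
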